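\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\ap}{\alpha'}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hd}{\hat\delta}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\IN}{{\rm in}}
\newcommand{\OUT}{{\rm out}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Multiple open-string production and unitarity\\[2mm] in high-energy string-brane collisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
On the disk, an energetic closed string that hits $N$ D$p$-branes is absorbed as one heavy open string, whose state was found by D'Appollonio, Di Vecchia, Russo and Veneziano. The probability of this process grows with the energy and eventually violates unitarity. We extend the microscopic description to all orders in $g_sN\sqrt{\ap}E$, at leading power in the energy, for any light closed state of the bosonic string. On crossing the branes the string is cut at an arbitrary number of points by commuting local operators. The resulting superposition of many-string states carries precisely the probability missing from the eikonal operator. We derive the joint distribution of the number, the masses and the transverse momenta of the open strings. The multiplicity is Poissonian in central collisions but not in peripheral ones, where its low factorial moments are given by Dyson's integral.
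\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

A closed string that collides with a stack of $N$ D$p$-branes can be captured by them. The degrees of freedom of this target are known, so one can ask in detail how the capture is compatible with unitarity and where the information on the incoming state goes.

At high energy $E=\sqrt s$ and small $g_sN$ the collision has two regimes. In the {\it scattering regime}, at large impact parameter $b$, the string is deflected and tidally excited. The leading terms of the diagrams with any number of boundaries add up to the eikonal operator $e^{2i\hd}$, which is unitary on the closed string Hilbert space \cite{eik,tidal,caus}. In the {\it absorption regime}, where $b^2$ is not too large compared with $\ap\log\ap s$, the phase $\hd$ is no longer Hermitian and probability flows into open strings.

D'Appollonio, Di Vecchia, Russo and Veneziano \cite{abs} described the second regime microscopically at the level of the disk, where the final state is a single open string. The probability of that transition is $4\,\IM\hd$. Up to logarithms it grows like $g_sN\sqrt{\ap}E$, so at any given coupling the description fails when the energy is high enough. The resummation needed to restore unitarity was left open in \cite{abs}.

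The closest results on the resummed problem concern string-string collisions. Using the cutting rules of Abramovsky, Gribov and Kancheli (AGK) \cite{agk}, the authors of \cite{acv,ven} arrived at a unitary ansatz in which an abstract oscillator counts the cut Reggeons. The ansatz gives a Poisson multiplicity when the operator nature of $\hd$ is neglected, but it does not say which string states the oscillator creates. The later work known to us treats absorption at tree level \cite{rev,fkn} or studies Reggeon exchange in elastic amplitudes \cite{ckl}.

Our main result is the state left by the collision, to all orders in $g_sN\sqrt{\ap}E$:
\begin{equation}
|\OUT\ra\simeq\exp\Big(-i\int_0^{2\pi}d\sigma\,{\cal B}(\sigma)\Big)\,e^{2i\hd}\,|\IN\ra\ .
\label{main}
\end{equation}
Here ${\cal B}(\sigma)$ is the light-cone vertex that cuts the string at the point $\sigma$, integrated over the duration of the collision. The lowest-order absorptive term of \eqref{main} is the state of \cite{abs}, in a different light-cone basis. We evaluate the scalar products of all the terms, show that they saturate unitarity, and obtain the internal state, the masses and the momenta of the open strings. The general formulae keep all orders in $1/\log\ap s$. This allows us to go to impact parameters $b\sim\sqrt{\ap}\log\ap s$, where the Poisson law fails.

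The calculation is possible because we put the light cone along the branes. In this gauge the collision takes a worldsheet time of order $1/(\sqrt{\ap}E)$, so that interactions at different points of the string are spacelike separated. We rely on several older ideas: the representation of planar diagrams by slits \cite{man,gt,pt}, the Reggeon vertex as a resummed operator product \cite{reg}, and the freezing of the string during a fast collision \cite{acv,frozen}. Random local breaking is also a familiar model of hadronization \cite{am}. Here the breaking rate and its correlations are computed from string amplitudes.

Like the eikonal operator itself, \eqref{main} is a resummation of the leading power of the energy at each order of perturbation theory. The neglected terms are controlled by power counting, under the usual assumption on the divergences of bosonic loops that we state in Section \ref{clusters}. The formula describes the state just after the string has crossed the branes, and not the later decay of the heavy open strings.

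Section \ref{setup} sets up the perturbation theory and represents each boundary by an operator on the closed string. Section \ref{limit} takes the high-energy limit of a diagram with any number of boundaries. We sum the series and check unitarity in Section \ref{sum}, study the open strings in Section \ref{props} and conclude in Section \ref{concl}. Two Appendices contain exact checks on the disk. The second also proves two identities for which \cite{abs} gave numerical evidence.

\section{Closed strings and D-branes on the light cone}
\label{setup}

We consider the bosonic string in the planar limit, $g_s\to0$ at fixed $g_sN$, and take $1\le p\le21$. The lower bound lets us choose the light cone along the branes, and the upper one makes the eikonal phase infrared finite. In the conventions of \cite{abs} the disk amplitude for the closed string ground state and its Regge limit are
\begin{equation}
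A=K\,\frac{\Gamma(-1-\ap s)\,\Gamma(-1-y)}{\Gamma(-2-\ap s-y)}\ ,\qquad
{\cal A}=K\,e^{-i\pi(1+y)}\,\Gamma(-1-y)\,(\ap s)^{1+y}\ ,
\label{disk}
\end{equation}
where $y=\ap t/4=-\ap q^2/4$ and $K=\kappa NT_p/2$. The dimensionless coupling is $\lambda=K(\ap)^{(p-23)/2}\propto g_sN$.

\subsection{Splitting and joining}

The 24 transverse fields are the coordinate $Z$ along the collision axis, the other $24-p$ Dirichlet coordinates $X^i$ and $p-1$ Neumann coordinates $Y^a$. With $X^+=\ap p^+\tau$ and $0\le\sigma<2\pi$, the closed string has
\begin{equation}
X^i(\sigma,\tau)=b^i+\ap p^i\tau+i\sqrt{\frac{\ap}{2}}\sum_{k\ne0}\frac{e^{-ik\tau}}{k}
\left(A^i_ke^{-ik\sigma}+\bar A^i_ke^{ik\sigma}\right)\ ,
\end{equation}
and similarly for $Z$ and $Y^a$. The impact parameter is the zero mode of $X^i(\sigma)\equiv X^i(\sigma,0)$.

In the planar limit a closed string can only turn into a ring of $h$ open strings, with the Chan-Paton indices contracted in a single trace. Such a ring is the same circle, cut at $h$ points $\sigma_1<\dots<\sigma_h$. Physical states are invariant under a common shift of $\sigma$. The $j$-th string carries a fraction $x_j$ of $p^+$ and contributes $H_j$ to the free worldsheet Hamiltonian, where
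\begin{equation}
x_j=\frac{\sigma_{j+1}-\sigma_j}{2\pi}\ ,\qquad H_j=\frac{\ap(\vec k_j^{\,2}+m_j^2)}{2x_j}\ .
\label{Hj}
\end{equation}
Here $\sigma_{h+1}=\sigma_1+2\pi$, $m_j$ is the mass and $\vec k_j$ is the momentum in the directions $Y^a$.

The interaction Hamiltonian is $\int d\sigma\,(B+B^\dagger)$, where $B(\sigma)$ is the overlap vertex that makes a new cut at $\sigma$. On a closed string it is the closed-open vertex, in the second of the gauges described in Section 3.2 of \cite{abs}. On an open string it is the three-string vertex \cite{man,cg}. Both are known Gaussian operators in the oscillators.

We shall use the standard representation of their products \cite{man,gt,pt}. In a matrix element between closed strings, each $B^\dagger(\sigma,\tau')$ repairs a cut made by some $B(\sigma,\tau)$ standing to its right. The pair defines a {\it slit} at fixed $\sigma$ on the cylinder. The matrix element is the free functional integral with D$p$-brane boundary conditions on the slits, continued from imaginary time. Each slit carries the same constant weight, proportional to $g_sN$, and the flat measure $d\sigma\,d\tau\,d\tau'$.

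\subsection{The first passage through the branes}

The incoming state is
\begin{equation}
|\IN\ra=e^{iPz}|\Psi\ra\ ,\qquad n\equiv\ap P^2\sim\ap s\ ,
\end{equation}
where $z$ is the zero mode of $Z$. The state $\Psi$ is any finite, level-matched combination of oscillator states, with Gaussian wave packets of fixed width in $z$ and $b$ and no momentum along $Y^a$. We send $n\to\infty$ with $\lambda\sqrt n$ fixed up to powers of $\log n$. The factor $e^{iPz}$ can be removed from all matrix elements by the shift
\begin{equation}
Z\to Z+\ap P\tau\ .
\label{shift}
\end{equation}

The string therefore crosses the branes in a time $\tau\sim n^{-1/2}$, up to logarithms. An open string produced in the collision returns to the branes much later, at $\tau=2\pi x_j$, and may then break again. On the disk these returns generate the $s$-channel poles, which are averaged over in the Regge limit (see Appendix \ref{appA}).

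To isolate the first passage we multiply the interaction by a smooth function $w(\tau)$ of $\tau/\tau_*$, equal to one for $|\tau|<\tau_*$ and to zero for $|\tau|>2\tau_*$, where
\begin{equation}
\tau_*=\frac{L}{\sqrt n}\ ,\qquad L=n^\eta\ ,\qquad 0<\eta\ll1\ .
\end{equation}
In the time $\tau_*$ the string travels $L$ string lengths. The probabilities that we find will not depend on $w$ or on $\eta$. In the interaction picture the state after the collision is
\begin{equation}
|\OUT\ra=U|\IN\ra\ ,\qquad U={\sf T}\exp\Big[-i\int d\tau\,d\sigma\,w(\tau)\,(B+B^\dagger)\Big]\ .
\label{U}
\end{equation}
The operator that appears in \eqref{main} is
\begin{equation}
{\cal B}(\sigma)=\int d\tau\,w(\tau)\,B(\sigma,\tau)\ ,\qquad
\la f|{\cal B}(\sigma)|i\ra=\tilde w(H_f-H_i)\,\la f|B(\sigma)|i\ra\ ,
\label{calB}
\end{equation}
with $\tilde w$ the Fourier transform of $w$.

\subsection{The slit operator}

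A slit can be replaced by an operator acting on the uncut closed string. Consider first one Dirichlet field $X$ and a slit of Euclidean length $\ell$. Label its points by their distance $\frac\ell2\cos\theta$ from the centre and expand $X=\sum_{k\ge0}X_k\cos k\theta$ along it. The propagator on the plane is
\begin{equation}
-\ap\log\Big|\frac\ell2(\cos\theta-\cos\theta')\Big|=-\ap\log\frac\ell4+2\ap\sum_{k\ge1}\frac{\cos k\theta\,\cos k\theta'}{k}\ ,
\end{equation}
so it is diagonal in the $X_k$. The boundary condition is imposed by integrating $\exp(iqX_0+i\sum_{k\ge1}\mu_kX_k)$ over $q$ and the $\mu_k$. Normal ordering this exponential produces the factor $(\ell/4)^{\ap q^2/2}\exp(-\ap\sum\mu_k^2/k)$. The Gaussian integrals over the $\mu_k$ then give
\begin{equation}
\delta[X]\ \propto\ \int\frac{dq}{2\pi}\Big(\frac\ell4\Big)^{\ap q^2/2}
:\exp\Big(iqX_0-\frac1{4\ap}\sum_{k\ge1}kX_k^2\Big):\ .
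\label{delta}
\end{equation}

For a Neumann field we use the dual coordinate, defined by $\partial_\sigma\tilde Y=\partial_\tau Y$ and $\partial_\tau\tilde Y=\partial_\sigma Y$. The boundary condition says that $\tilde Y$ takes some constant value $\tilde y$ on the slit. We apply \eqref{delta} to $\tilde Y-\tilde y$ and integrate over $\tilde y$, which sets $q=0$.

In a local regularization the constant in \eqref{delta} depends only on the slit itself. Once the usual boundary counterterm is included, its dependence on $\ell$ is the scale anomaly of the two tips. A corner of angle $2\pi$ contributes $\ell^{-1/16}$ for each boson \cite{cp}, so the 24 fields give $\ell^{-3}$.

Let us collect the fields in $\Phi=(X^i,Z,\tilde Y^a)$ and return to real time, with $T=\tau'-\tau$, $\bar\tau=(\tau+\tau')/2$ and $\ell=iT+0$. The operator for one slit is
\begin{equation}
\Sigma=\frac1{\ell^3}\int\frac{d^{25-p}q}{(2\pi)^{25-p}}\Big(\frac\ell4\Big)^{\ap q^2/2}
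:\exp\Big(iq\Phi_0-\frac1{4\ap}\sum_{k\ge1}k\,\Phi_k^2\Big):\ ,
\label{Sigma}
\end{equation}
where $q$ points in the Dirichlet directions and $\Phi(\sigma,\bar\tau+\frac T2\cos\theta)=\sum_k\Phi_k\cos k\theta$. Different slits impose independent delta functionals. A diagram with several slits is therefore the closed string matrix element of a product of $\Sigma$'s, one for each pair of vertices:
\begin{equation}
B^\dagger(\sigma',\tau')\cdots B(\sigma,\tau)\ \longrightarrow\ \frac{16\ap K}{2\pi}\,\delta(\sigma-\sigma')\,\Sigma\ .
\label{rule}
\end{equation}
No high-energy approximation has been made. Appendix \ref{appA} shows that one slit reproduces the full amplitude $A$ in \eqref{disk}, and this fixes the constant in \eqref{rule}.

\section{The high-energy limit of the slit diagrams}
\label{limit}

Scalar products of final states contain three kinds of slits. A {\it virtual} slit with both ends in $U$ has $T>0$ and a factor $(-i)^2$. A virtual slit in $U^\dagger$ has $T<0$ and a factor $i^2$. A {\it cut} slit begins in $U$ and ends in $U^\dagger$, so it corresponds to a break present in the final state. It has a factor $+1$ and $T$ runs over the whole real line. We treat in turn one slit, several distant slits and several nearby slits.

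\subsection{One slit}

The shift \eqref{shift} adds $\ap P\bar\tau$ to $Z_0$ and $\ap PT/2$ to $Z_1$, and leaves the other $Z_k$ unchanged. The whole dependence of \eqref{Sigma} on the energy is thus in the factor
\begin{equation}
\exp\Big(iq_z\ap P\bar\tau-\frac{nT^2}{16}-\frac{PT}{4}Z_1\Big)\ .
\label{Pdep}
\end{equation}
Taylor expansion gives $\Phi_0=\Phi(\sigma,0)+O(\tau_*\partial_\tau\Phi)$ and $\Phi_k=O(T^k\partial_\tau^k\Phi)$. At fixed $\sqrt n\,T$ and $\sqrt n\,\bar\tau$, every derivative of a quantum field comes with a factor $n^{-1/2}$. This includes the last term in \eqref{Pdep}. At leading power we drop these derivatives, as well as the $O(T^2)$ difference between normal ordering on the plane and on the cylinder.

Set $w=1$ for the moment. The integral over $\bar\tau$ gives $2\pi\delta(q_z)/(\ap P)$, so that
\begin{equation}
16\ap K\int d\bar\tau\,\Sigma\ \to\ \frac{16K}{P}\int\frac{d^{24-p}q}{(2\pi)^{24-p}}\,
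\frac1{\ell^3}\Big(\frac\ell4\Big)^{-2y}e^{-nT^2/16}:e^{iqX(\sigma)}:\ .
\label{one}
\end{equation}
The integral over $T$ is elementary. It converges for $y<-1$ and is defined elsewhere by analytic continuation:\footnote{The tachyon pole at $y=-1$ is taken as a principal value. Its residue is suppressed by $1/n$.}
\begin{equation}
-32\int_0^\infty\frac{dT}{(iT)^3}\Big(\frac{iT}4\Big)^{-2y}e^{-nT^2/16}=i\,e^{-i\pi(1+y)}\,\Gamma(-1-y)\,n^{1+y}\ .
\end{equation}
A virtual slit in $U$ therefore gives $2i\hd$, where
\begin{equation}
\hd=\int_0^{2\pi}\frac{d\sigma}{2\pi}\,\hd(\sigma)\ ,\qquad
\hd(\sigma)=\frac1{4E}\int\frac{d^{24-p}q}{(2\pi)^{24-p}}\,{\cal A}\ :e^{iqX(\sigma)}:\ .
\label{eikonal}
\end{equation}
This is the known eikonal phase \cite{eik,caus}. A virtual slit in $U^\dagger$ gives the adjoint. A cut slit covers both ranges of $T$ with the opposite sign, and gives $\int\frac{d\sigma}{2\pi}\rho(\sigma)$ with
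\begin{equation}
\rho(\sigma)=-2i\hd(\sigma)+2i\hd^\dagger(\sigma)
=\frac{\pi K}{E}\int\frac{d^{24-p}q}{(2\pi)^{24-p}}\,\frac{n^{1+y}}{\Gamma(2+y)}:e^{iqX(\sigma)}:\ .
\label{rho}
\end{equation}

Setting $w=1$ changed the integrand only where $|T|>\tau_*$ or $|\bar\tau|>\tau_*/2$. The first region is suppressed by $e^{-L^2/16}$. In the second the integral over $q_z$ gives $\exp[-n\bar\tau^2/(2\log(4/\ell))]$, which is smaller than any power of $n$ unless $T$ is exponentially small. For a cut slit the $i0$ prescription avoids $T=0$. For a virtual slit $T=0$ is an endpoint, and it yields the long-range field of the branes, which falls like $|z|^{p-23}$. The part of the eikonal phase accumulated outside the window is then of relative order $L^{p-22}$, a negative power of $n$.

\subsection{Separated slits}
\label{sep}

Consider $r$ slits of any kind and let $d_{ij}=|2\sin\frac{\sigma_i-\sigma_j}{2}|$. We call them {\it separated} if all $d_{ij}>L\tau_*$. We evaluate the product of the $\Sigma$'s by Wick's theorem. A contraction between two slits is a propagator at spacelike separation, which is analytic in the times on the scale $d_{ij}$. This has two consequences.

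First, the result does not depend on the relative order of vertices belonging to different slits. The time ordering in \eqref{U} only restricts the sign of each $T_j$.

Second, the derivative expansion can be made on each slit independently. A derivative contracted with the external states costs $n^{-1/2}$, and one contracted with another slit costs $n^{-1/2}/d_{ij}$. The time integrals factorize, and the diagram at fixed $\sigma_j$ equals
\begin{equation}
\la\Psi'|\,O_1(\sigma_1)\cdots O_r(\sigma_r)\,|\Psi\ra
+O\Big((\lambda\sqrt n)^r\frac{L^c}{\sqrt n\,\min d_{ij}}\Big)\ .
\label{product}
\end{equation}
Each $O_j$ is $2i\hd$, $-2i\hd^\dagger$ or $\rho$, according to the kind of slit. Here and below $c$ is a constant that depends only on the order of perturbation theory. After integration over the $\sigma_j$ the error is of order $(\lambda\sqrt n)^rL^cn^{-1/2}\log n$.

For this estimate the momentum integrals must converge uniformly in the $\sigma_j$. Apart from polynomials, their integrand has modulus
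\begin{equation}
\prod_j\Big|\frac{\ell_j}4\Big|^{\ap q_j^2/2}\prod_{i<j}d_{ij}^{\,\ap q_iq_j}=e^{-\ap{\cal E}/2}\ .
\end{equation}
The quantity ${\cal E}$ is the logarithmic energy of charges $q_j$ spread on circles of radii $|\ell_j|/4\le\tau_*$ centred at the points $e^{i\sigma_j}$. The circles remain disjoint if they are enlarged to radius $R=L\tau_*/2$. They then lie in a disk of radius $1+R$, so their energy is at least $-(\sum q_j)^2\log(1+R)$. Shrinking them back only changes the self-energies, and we obtain
\begin{equation}
{\cal E}\ \ge\ \Big(\log\frac L2-rR\Big)\sum_jq_j^2\ .
\label{bound}
\end{equation}
This gives the required convergence. It also shows that the region $\ap q_j^2>L$ is negligible. We always understand the Regge expressions \eqref{eikonal} and \eqref{rho} with that region omitted.

\subsection{Clusters of slits}
\label{clusters}

In a general configuration, link two slits whenever $d_{ij}\le L\tau_*$ and call the connected groups {\it clusters}. Different clusters are separated and factorize as above, so it is enough to examine one cluster of $r$ slits.

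The cluster has $3r$ integration variables. One of them is its position $\sigma$, and we rescale the other $3r-1$ by $n^{-1/2}$. The background $\ap P\tau$ then becomes independent of $n$, while the measure gives $n^{-(3r-1)/2}$. The free theory is scale invariant except for two effects. The anomaly of the $2r$ tips gives $n^{3r/2}$, and the dimension of the exponential that carries the total momentum $Q$ gives $n^{-\ap Q^2/4}$. Up to derivative terms the cluster acts as
\begin{equation}
\lambda^r\sqrt n\int d\sigma\int d^{25-p}Q\ G_r(Q,L)\ n^{-\ap Q^2/4}:e^{iQ\Phi(\sigma)}:\ .
\label{cluster}
\end{equation}
The coefficient $G_r$ is an integral of slit diagrams on the plane, over a region of size $L^2$. It depends on the energy only through $L$.

For $r\ge2$ this coefficient contains the tachyon and dilaton divergences present in every bosonic loop amplitude. We assume that they are subtracted in an energy-independent way, leaving coefficients that grow at most like a power of the size of the region. An assumption of this kind is already needed to exponentiate $\hd$ in the bosonic string, and we use nothing else about $G_r$.

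A cluster thus produces one factor of $\sqrt n$, whereas $r$ separated slits produce $r$ of them. Its relative size is $L^cn^{-(r-1)/2}$. At any given order we can choose $\eta$ so small that this and the previous errors are all negative powers of $n$. The symbol $\simeq$ denotes equality, order by order in $\lambda\sqrt n$, up to such terms.

\section{Absorption to all orders}
\label{sum}

\subsection{The final state}

Expand \eqref{U} on the incoming closed string. A term with $h$ unrepaired cuts and $v$ virtual slits is an integral over the positions of its vertices, with the weight
\begin{equation}
\frac{(-i)^h}{h!}\,\frac{(-1)^v}{v!}
\end{equation}
and with all vertices ordered in time. Now expand the right-hand side of \eqref{main}, writing each factor $2i\hd$ as a virtual slit. We find the same configurations with the same weights. The only difference is the ordering, since the virtual slits now act one after the other and before the cuts.

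The squared norm of the difference between the two vectors is a sum of four scalar products, with signs $+,-,-,+$. Each is a sum over the same slit diagrams. By Section \ref{sep} the ordering is immaterial for separated slits, so their contributions cancel. The remaining configurations contain a cluster of at least two slits and are suppressed by \eqref{cluster}. This establishes \eqref{main}. In particular, the component with $h$ open strings is
\begin{equation}
|\OUT;\sigma_1,\dots,\sigma_h\ra\simeq(-i)^h\,{\cal B}(\sigma_1)\cdots{\cal B}(\sigma_h)\,e^{2i\hd}\,|\IN\ra\ .
\label{hstate}
\end{equation}
Together with \eqref{calB}, this expresses the state through known oscillator vertices. All the loop corrections of leading power are contained in $e^{2i\hd}$, which acts on the closed string before it is cut.

At lowest order only $-i\int d\sigma\,{\cal B}(\sigma)|\IN\ra$ contains an open string. The window can be removed from this term, because the closed string is far from the branes for $|\tau|>\tau_*$. Then $\tilde w$ becomes the delta function of energy conservation, and we recover the on-shell transition of \cite{abs} folded with the wave packet.

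\subsection{Unitarity}

Let us define
\begin{equation}
\hat\nu=\int_0^{2\pi}\frac{d\sigma}{2\pi}\,\rho(\sigma)=4\,\IM\hd\ .
\end{equation}
In products of $\hat\nu$, $\hd$ and $\hd^\dagger$ the integrals are understood to run over separated points. These operators commute, since they are all functions of $X^i(\sigma)$.

In the scalar product of two states with $h$ open strings there are $h!$ ways of pairing the cuts. Each pairing gives $h$ cut slits, so \eqref{product} yields
\begin{equation}
\la\OUT'|\Pi_h|\OUT\ra\simeq\la\Psi'|\,e^{-2i\hd^\dagger}\,\frac{\hat\nu^h}{h!}\,e^{2i\hd}\,|\Psi\ra
=\la\Psi'|\,\frac{\hat\nu^h}{h!}\,e^{-\hat\nu}\,|\Psi\ra\ ,
\label{Ph}
\end{equation}
where $\Pi_h$ projects on that sector. Summing over $h$ we find
\begin{equation}
\la\OUT'|\OUT\ra\simeq\la\Psi'|\Psi\ra\ .
\label{unit}
\end{equation}
The states \eqref{hstate} with $h\ge1$ therefore account for the entire unitarity defect $1-e^{-\hat\nu}$ of the eikonal operator. Equation \eqref{unit} holds between different impact parameters, polarizations and mass levels, so none of this information is lost in the absorption.

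The term of \eqref{Ph} with $r$ boundaries is $(-1)^{r-h}\hat\nu^r/[h!\,(r-h)!]$. For $h\ge1$ these are the AGK weights, which here are derived as operator relations. The ansatz of \cite{ven} contains a factor $\exp(i\sqrt{\hat\nu}\,C^\dagger)$ with a single oscillator $C^\dagger$. Its microscopic counterpart has one oscillator for each point of the string, since ${\cal B}(\sigma)$ has the same contractions as $\sqrt{\rho(\sigma)/2\pi}\;C^\dagger(\sigma)$.

\section{Properties of the open strings}
\label{props}

We now keep the break points fixed. A subscript $\sigma_1\dots\sigma_h$ denotes a density with respect to $\prod_jd\sigma_j/2\pi$ on ordered, distinct points.

\subsection{Internal state and masses}

Let ${\cal O}$ be a polynomial in the transverse fields and their derivatives at $\tau=0$, smeared with fixed smooth functions that vanish near the $\sigma_j$. It is spacelike to all the cut slits and can be moved through the ${\cal B}(\sigma_j)$. Hence
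\begin{equation}
\la\OUT|{\cal O}|\OUT\ra_{\sigma_1\dots\sigma_h}\simeq
\la\IN|\,e^{-2i\hd^\dagger}\,{\cal O}\,\rho(\sigma_1)\cdots\rho(\sigma_h)\,e^{2i\hd}\,|\IN\ra\ .
\label{copy}
\end{equation}
Away from its ends, each open string is an arc of the tidally excited closed string. The factors $\rho(\sigma_j)$ select the configurations that touch the branes at the break points. Both the left- and the right-moving excitations are passed on to the arcs, together with the correlations between different arcs.

The masses follow by taking for ${\cal O}$ the worldsheet energy density. By \eqref{shift} it equals $n/4\pi+O(\sqrt n)$ on the closed string, and by \eqref{copy} it has the same leading value inside each arc. The smeared energy in a fixed small neighbourhood of an end is bounded below independently of $n$. Therefore $H_j\ge nx_j/2-o(n)$. On the other hand, the rapid decay of $\tilde w$ conserves the total energy up to $o(n)$, so $\sum_jH_j=n/2+o(n)$. All the inequalities must then be saturated. We shall see that $\ap\vec k_j^{\,2}=O(\log n)$, and \eqref{Hj} gives
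\begin{equation}
\frac{m_j}{E}\ \to\ x_j=\frac{\sigma_{j+1}-\sigma_j}{2\pi}\ .
\label{mass}
\end{equation}
The distribution of the break points is thus the distribution of the masses.

At leading order each string starts with $Z=0$ and $\partial_\tau Z=\ap P$, with its ends fixed. The wave equation then makes it a folded string, which reaches out to $Z=\pi\ap m_j$ and comes back at $\tau=2\pi x_j$.

\subsection{Momenta along the branes}

For $p\ge2$ the strings also carry the momenta
\begin{equation}
\vec k_j=\frac1{2\pi\ap}\int_{\sigma_j}^{\sigma_{j+1}}d\sigma\,\partial_\tau Y=\frac{\tilde y_{j+1}-\tilde y_j}{2\pi\ap}\ ,
\end{equation}
where $\tilde y_j$ is the value of the dual coordinate on the $j$-th cut slit. To obtain their distribution we insert
\begin{equation}
e^{i\sum_j\vec\xi_j\vec k_j}=e^{i\sum_j\tilde q_j\tilde y_j}\ ,\qquad\tilde q_j=\frac{\vec\xi_{j-1}-\vec\xi_j}{2\pi\ap}\ ,\qquad\vec\xi_0=\vec\xi_h\ .
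\end{equation}
The integral over $\tilde y_j$ now sets the Neumann components of $q$ in \eqref{delta} equal to $\tilde q_j$ instead of zero. The rest of the calculation is unchanged, and we find
\begin{gather}
\la\OUT|e^{i\sum_j\vec\xi_j\vec k_j}|\OUT\ra_{\sigma_1\dots\sigma_h}\simeq
\la\Psi|\,e^{-\hat\nu}\prod_{j=1}^h\rho(\sigma_j,\tilde q_j)\,|\Psi\ra\ ,
\label{joint}\\
\rho(\sigma,\tilde q)=\pi K\ap E\int\frac{d^{24-p}q}{(2\pi)^{24-p}}\,
\frac{n^{-\frac{\ap}4(q^2+\tilde q^2)}}{\Gamma\big(2-\frac{\ap}4(q^2+\tilde q^2)\big)}
:e^{iqX(\sigma)+i\tilde q\tilde Y(\sigma)}:\ .
\label{rhoq}
\end{gather}
Equations \eqref{mass} and \eqref{joint} reduce the joint distribution of $h$, the $m_j$ and the $\vec k_j$ to free-field expectation values in the incoming state. We evaluate them in two cases. The impact parameter commutes with all the operators involved, so we quote the results at fixed $b$, before averaging over the wave packet.

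\subsection{Central collisions}

For $b^2=O(\ap\log n)$ the momentum integrals are dominated by $\ap q^2\sim1/\log n$. The Gamma functions and the factors $d_{ij}^{\,\ap q_iq_j}$ tend to one, and the contractions with the oscillators of $\Psi$ tend to zero. This is uniform when all $d_{ij}>e^{-\sqrt{\log n}}$. In the remaining region the integrand is enhanced by at most a power of $\log n$, by \eqref{bound}, and this is overcome by the small volume. At leading logarithm, and for every $\Psi$, we can therefore replace $\rho(\sigma)$ by the number
\begin{equation}
\nu(b)=\pi K\ap E\ \frac{e^{-b^2/(\ap\log n)}}{(\pi\ap\log n)^{(24-p)/2}}\ .
\end{equation}

The breaks then form a Poisson process on the circle. The probability of $h$ open strings is $e^{-\nu}\nu^h/h!$, as expected from \cite{acv,ven}, and at fixed $h$ the fractions $m_j/E$ are uniform on the simplex. The single-string channel has probability $\nu e^{-\nu}$, which never exceeds $1/e$.

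There are $\nu$ breaks on average. Starting from one of them, the next occurs after a fraction $x<1$ of the circle with density $\nu e^{-\nu x}$, and with probability $e^{-\nu}$ there is no other. The inclusive mass spectrum is thus
\begin{equation}
\frac{d\la h\ra}{dm}=\frac{\nu^2}{E}\,e^{-\nu m/E}\,\theta(E-m)+\nu e^{-\nu}\,\delta(m-E)\ .
\end{equation}
Its integral is $\nu$ and its first moment is $E(1-e^{-\nu})$, the mean absorbed energy. For small $\nu$ it reduces to the disk result $\nu\,\delta(m-E)$. For large $\nu$ it is an exponential with scale $E/\nu$, which is of order $1/(g_sN\sqrt{\ap})$ up to logarithms.

In the same approximation the dependence of \eqref{joint} on the $\vec\xi_j$ is
\begin{equation}
\exp\Big[-\frac{\log n}{16\pi^2\ap}\sum_j(\vec\xi_{j-1}-\vec\xi_j)^2\Big]\ .
\end{equation}
Each break gives opposite momenta to the two strings that end on it. The kicks at different breaks are independent and Gaussian, with variance $\log n/(8\pi^2\ap)$ per component.

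\subsection{Peripheral collisions}

The operator nature of $\rho$ matters at leading order when
\begin{equation}
|b|=\frac\gamma2\sqrt{\ap}\,\log n
\end{equation}
with $\gamma$ fixed. To see this, consider the factorial moments $F_r=\la h(h-1)\cdots(h-r+1)\ra$, counting separated breaks. By \eqref{Ph} they are given by $\la\hat\nu^r\ra$, the diagram with $r$ cut slits and no others. Indeed, any further separated slit enters through $2i\hd(\sigma)-2i\hd^\dagger(\sigma)+\rho(\sigma)=0$. This cancellation occurs between the three ranges of $T$, before any expansion, so it remains effective when $F_r$ is small. The only other corrections are the local ones of Section \ref{clusters}, which carry extra powers of $\lambda$ without powers of $\sqrt n$.

For the oscillator ground state Wick's theorem gives
\begin{equation}
F_r=(\pi K\ap E)^r\int\prod_{j=1}^r\left[\frac{d\sigma_j}{2\pi}\frac{d^{24-p}q_j}{(2\pi)^{24-p}}\,
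\frac{e^{iq_jb}\,n^{-\ap q_j^2/4}}{\Gamma(2-\ap q_j^2/4)}\right]\prod_{i<j}d_{ij}^{\,\ap q_iq_j}\ .
\end{equation}
We shift each contour through the saddle point $q_j=2ib/(\ap\log n)$, where $\ap q_iq_j=-\gamma^2$. The width of the saddle vanishes as $n\to\infty$. Hence $F_1\sim\nu(b)/\Gamma(2+\gamma^2/4)$ and
\begin{equation}
\frac{F_r}{F_1^{\,r}}\ \to\ \int\prod_{j=1}^r\frac{d\sigma_j}{2\pi}\prod_{i<j}d_{ij}^{-\gamma^2}
=\frac{\Gamma(1-r\gamma^2/2)}{\Gamma(1-\gamma^2/2)^r}\ ,\qquad r\gamma^2<2\ .
\label{dyson}
\end{equation}
The last equality is Dyson's circular integral \cite{dyson}, which converges in the stated range.

Let us justify taking the limit inside the integral over the $\sigma_j$. After the shift, \eqref{bound} shows that the integrand of $F_r/F_1^{\,r}$ is at most $\prod d_{ij}^{-\gamma^2}$ times a power of $\log n$. Its ratio to $\prod d_{ij}^{-\gamma^2}$ tends to one uniformly when all $d_{ij}>e^{-\sqrt{\log n}}$. For $r\gamma^2<2$ a power of this product slightly larger than one is still integrable. By H\"older's inequality the remaining region is exponentially small in $\sqrt{\log n}$, and it can be dropped.

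A Poisson distribution would give one on the right-hand side of \eqref{dyson}. Instead, already $F_2/F_1^2$ exceeds one, and it diverges as $\gamma\to1$. The reason is that a distant string reaches the branes only through a large fluctuation, and the same fluctuation favours further breaks nearby. The numbers \eqref{dyson} are the moments found by Fyodorov and Bouchaud for the integrated exponential of a log-correlated field on the circle \cite{fb}. We have derived only the moments with $r\gamma^2<2$, and not the full multiplicity distribution at these impact parameters.

\section{Conclusions}
\label{concl}

We have extended the microscopic description of absorption from the disk to the whole leading eikonal series. The closed string is acted on by the eikonal operator and is then cut into arcs by commuting local vertices. The rate of cutting is the density of the imaginary part of the eikonal phase, and for this reason tidal excitation and absorption together preserve all scalar products. The arcs keep the excitations of the closed string and share its energy in proportion to their lengths.

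Three questions remain. The first is the later evolution, in which the folded strings cross the branes again and eventually decay into light states. The state \eqref{main} is the initial condition for that cascade. The second is the extension to the superstring, which would remove the tachyon divergences but requires the operator insertions at the tips of the slits. The third is the regime $g_sN\gtrsim1$, where the clusters are no longer suppressed and the expansion used here does not apply.

\appendix

\section{One slit and the covariant disk amplitude}
\label{appA}

We evaluate one slit exactly between ground states with spatial momenta of modulus $P$, so that $\ap P^2=\ap s+4$. In the plane $u=e^{\tau_E+i\sigma}$, with $\tau_E$ the Euclidean time, we can take the slit to be the segment $[e^{-\ell/2},e^{\ell/2}]$. Its exterior is the image of the unit disk under
\begin{equation}
u=\cosh\frac\ell2-\frac12\Big(\zeta+\frac1\zeta\Big)\sinh\frac\ell2\ .
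\end{equation}
The two closed strings sit at $\zeta=0$ and at $\zeta_0=\tanh(\ell/4)$. The Dirichlet propagator between them gives the factor $\zeta_0^{\ap(q^2/2-P^2)}$. The conformal radius at each puncture is $2/\sinh(\ell/2)$, so the two self-contractions give $[\frac12\sinh(\ell/2)]^{\ap P^2}$. On the cylinder the determinant $\ell^{-3}$ becomes $[2\sinh(\ell/2)]^{-3}$ \cite{pt}. Altogether
\begin{equation}
\la\Sigma\ra=\Big(2\sinh\frac\ell2\Big)^{-3}\Big(\tanh\frac\ell4\Big)^{-2y}\Big(\cosh\frac\ell4\Big)^{2\ap P^2}\ .
\label{exact}
\end{equation}
Changing variable to $x=\zeta_0^2$ we find
\begin{equation}
32K\int_0^\infty d\ell\,\la\Sigma\ra=K\int_0^1dx\,x^{-2-y}(1-x)^{-2-\ap s}=A\ .
\end{equation}
Second-order perturbation theory with the rule \eqref{rule} and $w=1$ therefore gives $\frac i2\ap A\,2\pi\delta(H'-H)$. Since $H=\ap E^2/2$, this equals $2\pi i\,\delta(E'-E)\,A/2E$, the correctly normalized elastic S-matrix element.

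In real time the last factor of \eqref{exact} is $[\cos(T/4)]^{2n}$. Near $T=0$ it reduces to the Gaussian in \eqref{Pdep}. It has further peaks at the multiples of $4\pi$, the period of the open string, and their sum produces the poles in $s$. The peak at $T=0$ alone gives the Regge amplitude.

\section{An exact forward sum rule}
\label{appB}

Let $V$ be the on-shell closed-open vertex at fixed momentum, from the closed level $N_c$ to the open level $n_o=\ap E^2+1$. Two properties of its high-energy limit were tested numerically in \cite{abs} and left unproved. One is that the oscillator series for the tachyon sums to the Regge value. The other is that the contractions of the right-moving polarizations among themselves cancel in $V^\dagger V$. Both are the leading large-$n_o$ terms of the exact identity
\begin{equation}
V^\dagger V=\frac K{\ap}\,(n_o+1-2N_c)\,{\bf 1}\ ,\qquad\ap P^2>1\ .
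\label{iso}
\end{equation}
This is the counterpart, under the doubling trick, of the state independence of absorption by excited strings found in \cite{fkn}. The proof below is a standard computation in the Lie algebra of physical states \cite{bor}.

The left and right parts of the closed state are chiral primaries $\psi$ and $\phi$ of weight one. Their momenta are $k_1=\sqrt{\ap/2}\,p_c$ and $k_2=\sqrt{\ap/2}\,Dp_c$, where $p_c$ is the closed string momentum and $D$ reflects the Dirichlet directions. They satisfy
\begin{equation}
k_1^2=k_2^2=2-2N_c\ ,\qquad -k_1k_2=n_o+1-2N_c\ ,\qquad\tfrac12(k_1-k_2)^2=\ap P^2\ .
\end{equation}
All these numbers are integers, so the zero mode $\phi_0=\oint\frac{dz}{2\pi i}\,\phi(z)$ is well defined. Up to a phase and a null state, $V|\psi,\phi\ra=\sqrt{K/\ap}\,\phi_0|\psi\ra$. By the no-ghost theorem we may compute its scalar products covariantly.

The vector $(\phi_0')^\dagger|\psi\ra$ would have weight one and momentum $k_1-k_2$. This is impossible for $\ap P^2>1$, so it vanishes and
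\begin{equation}
\la\psi'|(\phi'_0)^\dagger\phi_0|\psi\ra=\la\psi'|\,[(\phi'_0)^\dagger,\phi_0]\,|\psi\ra\ .
\end{equation}
The commutator is the zero mode of the field associated with $(\phi'_0)^\dagger|\phi\ra$. This state has weight one and zero momentum, so it equals $v_\mu\alpha^\mu_{-1}|0\ra$ for some vector $v$. The skew symmetry of the operator product gives
\begin{equation}
\phi'_0\,\alpha^\mu_{-1}|0\ra=-\alpha_0^\mu|\phi'\ra+L_{-1}|\chi^\mu\ra
\end{equation}
for some states $\chi^\mu$. Taking the scalar product with $\phi$ and using $L_1|\phi\ra=0$, we get $v=-\la\phi'|\phi\ra\,k_2$. The commutator is therefore $-\la\phi'|\phi\ra\,k_2\alpha_0$. Its matrix element is $-k_1k_2\,\la\phi'|\phi\ra\la\psi'|\psi\ra$, which proves \eqref{iso}.

Averaged over the poles, the forward imaginary part is $\pi\ap V^\dagger V\sim\pi Kn\,{\bf 1}$. This agrees, for every closed state, with the value $E\int d^{24-p}b\ \hat\nu=\pi Kn\,{\bf 1}$ that follows from \eqref{rho}.

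\begin{thebibliography}{99}

\bibitem{eik} G.~D'Appollonio, P.~Di Vecchia, R.~Russo and G.~Veneziano, ``High-energy string-brane scattering: leading eikonal and beyond,'' arXiv:1008.4773.

\bibitem{tidal} G.~D'Appollonio, P.~Di Vecchia, R.~Russo and G.~Veneziano, ``Microscopic unitary description of tidal excitations in high-energy string-brane collisions,'' arXiv:1310.1254.

\bibitem{caus} G.~D'Appollonio, P.~Di Vecchia, R.~Russo and G.~Veneziano, ``Regge behavior saves string theory from causality violations,'' arXiv:1502.01254.

\bibitem{abs} G.~D'Appollonio, P.~Di Vecchia, R.~Russo and G.~Veneziano, ``A microscopic description of absorption in high-energy string-brane collisions,'' arXiv:1510.03837.

\bibitem{agk} V.~A.~Abramovsky, V.~N.~Gribov and O.~V.~Kancheli, Yad.\ Fiz.\ {\bf 18} (1973) 595.

\bibitem{acv} D.~Amati, M.~Ciafaloni and G.~Veneziano, Phys.\ Lett.\ B {\bf 197} (1987) 81; Int.\ J.\ Mod.\ Phys.\ A {\bf 3} (1988) 1615.

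\bibitem{ven} G.~Veneziano, ``String-theoretic unitary S-matrix at the threshold of black-hole production,'' hep-th/0410166.

\bibitem{rev} P.~Di Vecchia, C.~Heissenberg, R.~Russo and G.~Veneziano, ``The gravitational eikonal: from particle, string and brane collisions to black-hole encounters,'' arXiv:2306.16488.

\bibitem{fkn} M.~Firrotta, E.~Kiritsis and V.~Niarchos, ``Scattering, absorption and emission of highly excited strings,'' arXiv:2407.16476.

\bibitem{ckl} C.~Cantoni, S.~Komatsu and J.~H.~Lee, ``Stringy Reggeons and high energy scattering,'' arXiv:2612.19011.

\bibitem{man} S.~Mandelstam, Nucl.\ Phys.\ B {\bf 64} (1973) 205.

\bibitem{gt} R.~Giles and C.~B.~Thorn, Phys.\ Rev.\ D {\bf 16} (1977) 366.

\bibitem{pt} G.~Papathanasiou and C.~B.~Thorn, ``Closed string self-energy on the lightcone worldsheet lattice,'' arXiv:1206.5554.

\bibitem{reg} M.~Ademollo, A.~Bellini and M.~Ciafaloni, Phys.\ Lett.\ B {\bf 223} (1989) 318; R.~C.~Brower, J.~Polchinski, M.~J.~Strassler and C.-I~Tan, hep-th/0603115.

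\bibitem{frozen} S.~B.~Giddings, D.~J.~Gross and A.~Maharana, arXiv:0705.1816; R.~C.~Brower, M.~J.~Strassler and C.-I~Tan, arXiv:0710.4378.

\bibitem{am} X.~Artru and G.~Mennessier, Nucl.\ Phys.\ B {\bf 70} (1974) 93.

\bibitem{cg} E.~Cremmer and J.-L.~Gervais, Nucl.\ Phys.\ B {\bf 76} (1974) 209; M.~Kaku and K.~Kikkawa, Phys.\ Rev.\ D {\bf 10} (1974) 1110, 1823.

\bibitem{cp} J.~L.~Cardy and I.~Peschel, Nucl.\ Phys.\ B {\bf 300} (1988) 377.

\bibitem{dyson} F.~J.~Dyson, J.\ Math.\ Phys.\ {\bf 3} (1962) 140; for proofs see P.~J.~Forrester and S.~O.~Warnaar, Bull.\ Amer.\ Math.\ Soc.\ {\bf 45} (2008) 489.

\bibitem{fb} Y.~V.~Fyodorov and J.-P.~Bouchaud, J.\ Phys.\ A {\bf 41} (2008) 372001; G.~Remy, Duke Math.\ J.\ {\bf 169} (2020) 177.

\bibitem{bor} R.~E.~Borcherds, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 83} (1986) 3068.

\end{thebibliography}

\end{document}
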